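# One cone at a time: a short proof of the Biedermann–Dwyer theorem on homotopy nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedermann and Dwyer showed that, for a connected space $X$, the looped Goodwillie approximation $\Omega P_n(\mathrm{id})(X)$ is the free homotopy $n$-nilpotent group on $\Omega X$. We prove this directly from the definition of $P_n$, by an induction on the dimension of a cube. The proof uses no spectra, no homogeneous layers, no derivatives of the identity and no Blakers–Massey theorem. The same induction proves their theorem that $\pi_0$ of the theory of homotopy $n$-nilpotent groups is the theory of $n$-nilpotent groups.

## 1. Statements and previous work

### Setting

We use the language of $\infty$-categories, so all limits, colimits, fibres and cofibres are homotopical. Let $\mathcal S_*$ be the category of pointed spaces. Let $\mathcal C\subset\mathcal S_*$ be the full subcategory of connected spaces; it is closed under colimits. By a *sifted colimit* we mean a filtered colimit or a geometric realization. Fix $n\ge1$ and put $N=n+1$.

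For a finite set $U$, the join $X*U$ is obtained from $X$ by attaching one cone on $X$ for each element of $U$. Goodwillie [G3] defines
$$T_nF(X)=\lim_{\emptyset\ne U\subseteq\{1,\dots,N\}}F(X*U),\qquad P_nF=\operatorname{colim}\,(F\to T_nF\to T_n^2F\to\cdots).$$
If $X$ is connected, so is $X*U$. These formulas therefore also make sense for functors defined only on $\mathcal C$, and they are compatible with restriction to $\mathcal C$.

Let $\mathcal F$ be the category of reduced functors $\mathcal S_*\to\mathcal S_*$ that preserve filtered colimits. Equivalently, these are the reduced functors on finite pointed spaces. The functor $P_n\colon\mathcal F\to\mathcal F$ preserves finite limits, and $F\to P_nF$ is the universal map to an $n$-excisive functor [G3, 1.7 and 1.8], [L, 6.1.1.10]. This is all that we use from Goodwillie calculus.

Let $W_k$ be the wedge of $k\ge 0$ circles, and put
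$$A_k=\operatorname{Map}_*(W_k,-)=(\Omega(-))^{k}\in\mathcal F.$$
The theories of [BD] are two full subcategories of $\mathcal F$:

* $\mathcal P_\infty$ has the objects $k^+=A_k$.
* $\mathcal P_n$ has the objects $k^+=P_nA_k\simeq(\Omega P_n(\mathrm{id}))^k$.

The functor $P_n$ restricts to $p_n\colon\mathcal P_\infty\to\mathcal P_n$. The homotopy left Kan extension $L\lambda_n$ is the left adjoint of the restriction $p_n^*$ between the categories of reduced functors to $\mathcal S_*$. In [BD] it is modelled by the enriched Kan extension of a projectively cofibrant replacement.

A *homotopy algebra* over either theory is a functor to $\mathcal S_*$ that preserves finite products. Evaluation at a space $X$ gives homotopy algebras
$$\mathrm{ev}^\infty_X\colon\mathcal P_\infty\to\mathcal S_*,\qquad \mathrm{ev}^n_X\colon\mathcal P_n\to\mathcal S_*.$$
The maps $A(X)\to P_nA(X)$ form a map $\mathrm{ev}^\infty_X\to p_n^*\mathrm{ev}^n_X$. Its adjoint is a map, natural in $X$,
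$$\varepsilon_X\colon L\lambda_n(\mathrm{ev}^\infty_X)\longrightarrow \mathrm{ev}^n_X .$$

Since $\Omega W_k$ is equivalent to the free group of rank $k$, the theory $\mathcal P_\infty$ is the ordinary theory of groups. Its homotopy algebras are thus equivalent to simplicial groups [Ba], and so to loop spaces [GJ, Ch. V]. The algebra corresponding to the loop space $\Omega X$ is $\mathrm{ev}^\infty_X$. As $X$ ranges over $\mathcal C$, the following statement therefore covers every homotopy $\mathcal P_\infty$-algebra.

### The theorems

**Theorem A** (the main theorem of Biedermann–Dwyer [BD, Theorem 7.4]). *For every connected pointed space $X$, the map $\varepsilon_X$ is an equivalence. In particular, there is a natural equivalence*
$$(L\lambda_n\,\mathrm{ev}^\infty_X)(1^+)\simeq\Omega P_n(\mathrm{id})(X).$$

Call a functor with values in $\mathcal S_*$ **good** if its values are connected and it preserves sifted colimits. Theorem A follows formally from the case $F=\mathrm{id}$ of the next result.

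**Theorem B.** *If $F\colon\mathcal C\to\mathcal S_*$ is good, then so are $T_nF$ and $P_nF$.*

Write $\Gamma_1G=G$ and $\Gamma_{k+1}G=[G,\Gamma_kG]$. Our method also gives the other principal theorem of [BD].

**Theorem C.** *For every connected pointed space $X$ and every $j\ge1$, the natural maps induce isomorphisms*
$$\pi_1X/\Gamma_{n+1}\pi_1X\;\cong\;\pi_1T_n^j(\mathrm{id})(X)\;\cong\;\pi_1P_n(\mathrm{id})(X).$$
*Consequently $\pi_0\mathcal P_n$ is the theory of nilpotent groups of class at most $n$* [BD, Theorem 6.8].

### Earlier proofs

Biedermann and Dwyer reduce Theorem A to the statement that $\Omega P_n(\mathrm{id})$ commutes with realizations of connected spaces. For this they invoke a theorem of Mauer-Oats on analytic functors [M1]. The simplest proof of that statement known to me is Biedermann's [Bi, §3]. It climbs the Goodwillie tower and has four ingredients:

1. Goodwillie's delooping and classification of homogeneous functors [G3].
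2. The connectivity of the derivatives of the identity, taken from Johnson [J] and Arone–Mahowald [AM]. Mauer-Oats's route uses analyticity instead, which for the identity is the higher Blakers–Massey theorem [G2].
3. The fact that $\Omega^\infty$ preserves realizations of connective spectra.
4. A criterion for realization to commute with homotopy pullbacks.

The proof of Theorem C for $P_n(\mathrm{id})(W_k)$ in [BD] uses (1) and the computation of the derivatives. It also uses the Poincaré–Birkhoff–Witt theorem, the $n$-excisiveness of the lower central series quotients of Kan's loop group, a finiteness and $\lim^1$ argument, and the convergence of the tower to the Bousfield–Kan completion [AK].

### What is new

Our proofs remove all these ingredients except (4), which we need only in its most classical form.

> **(R)** Let $E_1\to E_0\leftarrow E_2$ be maps of sifted diagrams of connected pointed spaces. Then the map
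> $$\operatorname{colim}(E_1\times_{E_0}E_2)\to\operatorname{colim}E_1\times_{\operatorname{colim}E_0}\operatorname{colim}E_2$$
> is an equivalence.

For realizations this is the connected case of [BF, Theorem B.4]; see also [L, 5.5.6.17]. Filtered colimits commute with all pullbacks. In particular, $\Omega\colon\mathcal C\to\mathcal S_*$ preserves sifted colimits.

The new step is to regard the cones in $X*U$ as attached along variable maps $X_i\to Y$. The hypothesis that a partial limit preserves realizations then supplies the connectivity needed at the next stage, so no separate connectivity estimate is required. I have not found Theorem B, or Proposition 3 below, in the literature in this generality.

Several other ideas are borrowed or related.

* The formal reduction in §3 is that of [BD].
* An induction over cubes using (R) appears in [BEM, Proposition 5.5], for monadic resolutions whose fibres are controlled stably.
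* Cubes with connected iterated fibres are central in the work of Brown and Loday [BL].
* Section 4 uses cross-effects of group-valued functors [BP]. Their relation to commutators goes back to Higgins [H], and Mauer-Oats used them to connect calculus with the lower central series [M1, M2].
* The nilpotence of the groups in Theorem C also follows from [CS, E].

## 2. Proof of Theorem B

Call a map in $\mathcal C$ a **surjection** if it is onto on $\pi_1$. Equivalently, its fibre is connected. A map of diagrams in $\mathcal C$ is a surjection if it is one objectwise.

**Lemma 1.** *Let $I$ be a small category. Every good functor $H\colon\operatorname{Fun}(I,\mathcal C)\to\mathcal S_*$ preserves surjections.*

*Proof.* Let $f\colon a\to b$ be a surjection. Form its Čech nerve objectwise in $\mathcal S_*$:
$$a_p=a\times_b\cdots\times_b a\qquad(p+1\text{ factors}).$$
For $i\in I$, let $K$ be the fibre of $f(i)$. The map $a_p(i)\to b(i)$ has connected base and connected fibre $K^{p+1}$. So $a_\bullet$ is a simplicial object of $\operatorname{Fun}(I,\mathcal C)$. Its realization is $b$, as for the Čech nerve of any map that is onto on $\pi_0$.

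Put $Z_\bullet=H(a_\bullet)$. Since $H$ is good, each $Z_p$ is connected and $H(f)$ is the canonical map $Z_0\to|Z_\bullet|$. The functor $\pi_1\colon\mathcal C\to\mathrm{Groups}$ is left adjoint to the classifying space functor. Hence $\pi_1|Z_\bullet|$ is the coequalizer of $\pi_1Z_1\rightrightarrows\pi_1Z_0$, which is a quotient of $\pi_1Z_0$. ∎

Let $\mathcal D$ be the category of diagrams
$$a=(X_i\to Y)_{1\le i\le N}$$
in $\mathcal C$, consisting of $N$ arbitrary maps with a common target. It has the form $\operatorname{Fun}(I,\mathcal C)$. For $U\subseteq\{1,\dots,N\}$ put
$$Y_U(a)=Y\cup\bigcup_{i\in U}CX_i=\operatorname{cofib}\Big(\bigvee_{i\in U}X_i\to Y\Big).$$
These spaces form an $N$-cube in $\mathcal C$. Define $c_m\colon\mathcal D\to\mathcal D$ by attaching the $m$-th cone:
$$c_ma=(X_i\to Y\cup CX_m)_{1\le i\le N}.$$
There is a natural map $a\to c_ma$, which is the identity on each $X_i$. We need three observations.

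* **(i)** The functors $Y_U$ and $c_m$ preserve colimits.
* **(ii)** The map $a\to c_ma$ is a surjection, by van Kampen's theorem, since $X_m$ is connected.
* **(iii)** If $m\notin U$, then $Y_U(c_ma)=Y_{U\cup\{m\}}(a)$ as spaces under $Y_U(a)$, naturally in $U$ and $a$.

Let $F\colon\mathcal C\to\mathcal S_*$ be good. For $0\le m\le N$ define
$$L_m(a)=\lim_{\emptyset\ne U\subseteq\{1,\dots,m\}}F(Y_U(a)).$$

**Lemma 2.** *Each $L_m\colon\mathcal D\to\mathcal S_*$ is good.*

*Proof.* The functor $L_0=*$ is good. Suppose that $L_{m-1}$ is good. Sort the nonempty subsets of $\{1,\dots,m\}$ into those that omit $m$, those that properly contain $\{m\}$, and $\{m\}$ itself. By (iii), the usual decomposition of the limit of a punctured cube is a natural pullback square
$$\begin{array}{ccc}
L_m(a)&\longrightarrow&F(Y_{\{m\}}(a))\\
\big\downarrow&&\big\downarrow\\
L_{m-1}(a)&\longrightarrow&L_{m-1}(c_ma).
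\end{array}$$
By (i) and the inductive hypothesis, the three corners other than $L_m(a)$ are good functors of $a$. So $L_m$ preserves sifted colimits by (R).

By (ii) and Lemma 1 applied to $L_{m-1}$, the bottom map has connected fibre. The top map has the same fibre and a connected target. So $L_m(a)$ is connected. ∎

*Proof of Theorem B.* Let $\delta X\in\mathcal D$ consist of $N$ copies of the identity $X\to X$. The functor $\delta$ preserves colimits, and $Y_U(\delta X)=X*U$. Therefore $T_nF=L_N\circ\delta$ is good. By iteration, every $T_n^jF$ is good. Their colimit $P_nF$ is good because colimits commute with each other and $\mathcal C$ is closed under colimits. ∎

## 3. Proof of Theorem A

*Finite wedges of circles.* By the Yoneda lemma, $\mathrm{ev}^\infty_{W_k}\simeq\operatorname{Map}(A_k,-)$. The left adjoint of $p_n^*$ sends this corepresentable functor to $\operatorname{Map}(P_nA_k,-)$. At an object $Q\in\mathcal P_n$, the map $\varepsilon_{W_k}$ is then restriction along $A_k\to P_nA_k$:
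$$\operatorname{Map}(P_nA_k,Q)\longrightarrow\operatorname{Map}(A_k,Q)\simeq Q(W_k).$$
This is an equivalence because $Q$ is $n$-excisive.

*Sifted colimits.* Sifted colimits commute with finite products. By (R) and Theorem B, the functors
$$X\mapsto(\Omega X)^k\qquad\text{and}\qquad X\mapsto(\Omega P_n(\mathrm{id})(X))^k$$
therefore preserve sifted colimits on $\mathcal C$. Colimits of reduced functors are computed objectwise, so $X\mapsto\mathrm{ev}^\infty_X$ and $X\mapsto\mathrm{ev}^n_X$ preserve sifted colimits. The left adjoint $L\lambda_n$ preserves all colimits. Hence the class of $X\in\mathcal C$ for which $\varepsilon_X$ is an equivalence is closed under sifted colimits.

*All connected spaces.* Every wedge of circles is a filtered colimit of finite ones. Every connected pointed space is a realization of wedges of circles: Kan's loop group $G_\bullet X$ is degreewise free, and $X\simeq|BG_\bullet X|$ [GJ, Ch. V]. So $\varepsilon_X$ is an equivalence for all $X\in\mathcal C$. ∎

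In particular, $L\lambda_n(\mathrm{ev}^\infty_X)$ is already a homotopy $\mathcal P_n$-algebra, and no further localization is needed. This completes the proof of the main theorem.

## 4. The fundamental group

For $X\in\mathcal C$, let $V$ be the wedge of $N$ copies of $X$. Write $\iota_i\colon X\to V$ for the inclusions and $\nabla\colon V\to X$ for the fold map. Let $e_i\colon V\to V$ collapse the $i$-th summand and fix the others. The $N$-th cross-effect of a functor $E\colon\mathcal C\to\mathrm{Groups}$, evaluated at $(X,\dots,X)$, is
$$\operatorname{cr}E(X)=\bigcap_{i=1}^N\ker E(e_i)\subseteq E(V).$$

**Proposition 3.** *For every good $F\colon\mathcal C\to\mathcal S_*$, the following sequence is exact:*
$$\operatorname{cr}(\pi_1F)(X)\xrightarrow{\ \nabla_*\ }\pi_1F(X)\longrightarrow\pi_1T_nF(X)\longrightarrow1 .$$

*Proof.* Let $R_m(a)=\operatorname{fib}(F(Y)\to L_m(a))$. This is the total fibre of the cube $F(Y_U(a))$, $U\subseteq\{1,\dots,m\}$. Total fibres are iterated fibres, so (iii) gives
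$$R_0(a)=F(Y),\qquad R_m(a)=\operatorname{fib}\big(R_{m-1}(a)\to R_{m-1}(c_ma)\big).$$
By induction each $R_m$ is good: its values are connected by (ii) and Lemma 1, and it preserves sifted colimits by (i) and (R). In particular, the fibre of $F(X)\to T_nF(X)$ is connected, and we have an exact sequence
$$\pi_1R_N(\delta X)\to\pi_1F(X)\to\pi_1T_nF(X)\to1 .$$

Let $b=(\iota_i\colon X\to V)_i\in\mathcal D$. The fold map defines a surjection $b\to\delta X$. By Lemma 1, $\pi_1R_N(b)\to\pi_1R_N(\delta X)$ is onto. It remains to show that the image of $\pi_1R_N(b)\to\pi_1F(V)$ is $\operatorname{cr}(\pi_1F)(X)$.

Call a cube *split* if in each direction, viewed as a map of cubes of one lower dimension, it has a section. For a split cube $Z$ of pointed spaces, the natural map gives an isomorphism
$$\pi_1\operatorname{tfib}Z\;\cong\;\bigcap_i\ker\big(\pi_1Z_\emptyset\to\pi_1Z_{\{i\}}\big).\tag{$*$}$$
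Indeed, write $Z$ as a map $Z'\to Z''$ of split cubes. The map $\operatorname{tfib}Z'\to\operatorname{tfib}Z''$ has a section, so $\pi_1\operatorname{tfib}Z$ is the kernel of $\pi_1\operatorname{tfib}Z'\to\pi_1\operatorname{tfib}Z''$. Now $(*)$ follows by induction on the dimension, applied to both $Z'$ and $Z''$.

The cube $Y_U(b)\simeq\bigvee_{i\notin U}X$ is split by the inclusions of wedge summands. So $(*)$ applies to $Z_U=F(Y_U(b))$. Finally, $e_i$ is the map $V\to Y_{\{i\}}(b)$ followed by a split inclusion, so these two maps have the same kernel on $\pi_1F$. ∎

We also need an elementary fact about groups.

**Lemma 4.** *Let $\Pi=G_1*\cdots*G_N$ be a free product. Let $e_i\colon\Pi\to\Pi$ kill $G_i$ and fix the other factors. If $w\in\Pi$ and $e_i(w)\in\Gamma_N\Pi$ for all $i$, then $w\in\Gamma_N\Pi$.*

*Proof.* Suppose that $w\in\Gamma_k\Pi$ with $1\le k<N$. The $e_i$ induce commuting endomorphisms of the abelian group $\Gamma_k\Pi/\Gamma_{k+1}\Pi$. This group is generated by iterated commutators of $k$ elements, each taken from one of the factors. Such a commutator misses some factor $G_i$, and so is fixed by $e_i$. Hence the endomorphism $\prod_i(1-e_i)$ is zero.

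On the other hand, every $e_i$ kills the class of $w$, so $\prod_i(1-e_i)$ fixes that class. Thus $w\in\Gamma_{k+1}\Pi$, and the lemma follows by induction on $k$. ∎

*Proof of Theorem C.* Put $G=\pi_1X$, so that $\pi_1V$ is the free product of $N$ copies of $G$. By Lemma 4, $\operatorname{cr}(\pi_1)(X)\subseteq\Gamma_N\pi_1V$. Moreover, $\operatorname{cr}(\pi_1)(X)$ contains every commutator
$$[\iota_1g_1,[\iota_2g_2,\dots,[\iota_{N-1}g_{N-1},\iota_Ng_N]\dots]],\qquad g_i\in G.$$
The images of these commutators under $\nabla_*$ generate $\Gamma_NG$. So $\nabla_*\operatorname{cr}(\pi_1)(X)=\Gamma_NG$, and Proposition 3 gives a natural isomorphism
$$\pi_1T_n(\mathrm{id})(X)\cong G/\Gamma_NG .$$

Now suppose that $F$ is good and that $\pi_1F\cong\pi_1/\Gamma_N\pi_1$ as functors on $\mathcal C$. Then Lemma 4 says exactly that $\operatorname{cr}(\pi_1F)$ is trivial. By Proposition 3, $\pi_1F\to\pi_1T_nF$ is an isomorphism. By Theorem B, this applies successively to $F=T_n^j(\mathrm{id})$ for $j=1,2,\dots$. Since $\pi_1$ preserves sequential colimits, we obtain the isomorphisms of Theorem C.

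Finally, on components of the space of maps $k^+\to\ell^+$, the functor $p_n$ induces
$$(\pi_1W_k)^\ell\longrightarrow\big(\pi_1P_n(\mathrm{id})(W_k)\big)^\ell .$$
We have just shown that on each factor this is the quotient of the free group $\pi_1W_k$ by $\Gamma_{n+1}$. Since $p_n$ is a functor and these maps are onto, composition in $\pi_0\mathcal P_n$ is induced from the theory of groups. Hence $\pi_0\mathcal P_n$ is the theory of nilpotent groups of class at most $n$. ∎
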